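\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\len}{\text{-}{\sf length}}

\begin{document}

\title{Exact values and bounds for lengths of $H\Z$-localization towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $H\Z$-length of $M\rtimes C$, where $C$ is an infinite cyclic group and $M$ is any finitely generated $\Z[C]$-module of finite rank, for instance a tame module. The length is finite or equals $\omega+n$, with $n$ read off from the minimal polynomial. For all other finitely generated modules it is at least $\omega+\omega$. This settles a conjecture of Ivanov and Mikhailov. We also prove that, for every subring $R\subseteq\Q$, the $HR$-length of a noncyclic free group lies between $\omega^\omega$ and $\omega_1$. The upper bound holds for all countable groups.
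\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a subring of $\Q$. A group homomorphism is an \emph{$HR$-map} if it is bijective on $H_1(-,R)$ and surjective on $H_2(-,R)$. A group is \emph{$HR$-local} if homomorphisms into it extend uniquely along $HR$-maps. Bousfield \cite{B} showed that every group $G$ admits an $HR$-map to an $HR$-local group $E_RG$. Put $\gamma_1^RG=G$ and
$$\gamma^R_{\alpha+1}G={\rm Ker}\bigl(\gamma^R_\alpha G\to(\gamma^R_\alpha G/[\gamma^R_\alpha G,G])\otimes R\bigr),$$
taking intersections at limit ordinals. The \emph{$HR$-length} of $G$ is the least $\alpha$ with $\gamma_\alpha^R(E_RG)=1$. For $R=\Z$ we write $EG$ and $\gamma_\alpha$.

Ivanov and Mikhailov \cite{IM18} estimated the $H\Z$-length for two families: semidirect products $M\rtimes C$, where $C=\langle t\rangle$ is infinite cyclic, and free groups. We begin with the first family.

Say that a finitely generated $\Z[C]$-module $M$ has \emph{finite rank} if $M/pM$ is finite for every prime $p$. Equivalently, $M$ has finite torsion and $\dim M\otimes\Q<\infty$. Every \emph{tame} module, that is, one for which $M\rtimes C$ is finitely presented, has finite rank \cite[Theorem C]{BS}.

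For a primitive irreducible polynomial $f\in\Z[t]$, taken up to sign, let $m_f$ be its multiplicity in the minimal polynomial of $t$ on $M\otimes\Q$. Let $f^*=t^{\deg f}f(t^{-1})$. Call $f$ \emph{essential} if $m_f\geq1$ and $f(1)\notin\{0,1,-1\}$, and put
$$n(M)=\max\bigl(\{m_f+m_{f^*}-1\mid f\text{ and }f^*\text{ are essential}\}\cup\{0\}\bigr).$$

\begin{TheoremA}
Let $M$ be a finitely generated $\Z[C]$-module and $G=M\rtimes C$.
\begin{enumerate}
\item If $M$ has finite rank and no polynomial is essential, then $EG=G/\gamma_\omega G$ is nilpotent, so the $H\Z$-length of $G$ is finite.
\item If $M$ has finite rank and some polynomial is essential, then
$$H\Z\len(G)=\omega+n(M).$$
\item If $M$ is not of finite rank, then $H\Z\len(G)\geq\omega+\omega$.
\end{enumerate}
\end{TheoremA}

For tame $M$, the paper \cite{IM18} gives sufficient conditions for the bounds $\omega$ and $\omega+1$. It conjectures that the length is always less than $\omega+\omega$, and more precisely at most $\omega+m$, where $m$ is the largest multiplicity of an essential $f$ with $f(0)=\pm1$. Ionin and Mikhailov \cite{IoM} recently proved the bound $<\omega+\omega$ for polycyclic groups. They also showed that a Jordan block of size $k$ with eigenvalue $-1$ gives length $\omega+2k-1$, so the precise form of the conjecture fails. Theorem A proves the first form for all tame modules, replaces the second by an equality, and shows that finite rank is exactly the hypothesis needed.

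For a noncyclic free group, the $H\Z$-length was shown to be at least $\omega+1$ in \cite{B} and at least $\omega+2$ in \cite{IM18}. The bound $\omega+\omega$ was obtained in \cite{IM21} for all $R\subseteq\Q$.

\begin{TheoremB}
Let $R$ be a subring of $\Q$ and $F$ a free group of rank at least two. Then
$$\omega^\omega\leq HR\len(F)\leq\omega_1.$$
The lower bound holds for every group $G$ with $H_2(G,\Q)=0$ and $\dim H_1(G,\Q)\geq2$. The upper bound holds for every countable group.
\end{TheoremB}

For $R=\Z$, the lower bound $\omega^\omega$ is announced in \cite[\S1.3]{IoM} for all groups mapping onto $\Z\wr\Z$. That paper refers to a Lean formalization, which we have not seen, and gives no written proof. So priority for this case belongs to \cite{IoM}. What Theorem B adds is the lower bound for all other $R$, with a short proof, and the upper bound. By \cite[Theorem C]{IoM}, the bound $\omega_1$ cannot be lowered even for two-generated groups. We have not been able to determine the exact length of a free group.

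The lower bound is proved as follows. Put $N_0=EF$ and $N_{n+1}=\gamma_\omega(N_n)$. Then $N_{n+1}\subseteq\gamma_{\omega^n}(EF)$, so it suffices to show that no $N_n$ is trivial. We substitute elements of $N_n$ into an uncountable family of words from \cite{IM19}, and detect one of the resulting elements of $N_{n+1}$ in a countable solvable group. Playing uncountably many power series against a countable field of fractions is an idea of \cite{IM19}. To repeat it, we construct a tower of groups that have divisible hypercentral modules.

Section 2 recalls local groups and the words of \cite{IM19}. Theorem A is proved in Section 3. The tower is built in Section 4, and the two bounds of Theorem B are proved in Sections 5 and 6.

\section{Local groups and a family of words}

Modules are right modules, tensor products carry the diagonal action, and $[g,h]=g^{-1}h^{-1}gh$. Until Section 6, $F$ is the free group on $a,b$. We write $\hat G$ for the pronilpotent completion of $G$. We use three results of Bousfield \cite[3.10, 3.11, 3.14]{B}.
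\begin{itemize}
\item[(B1)] $HR$-local groups are closed under inverse limits and under central extensions whose kernel is an $R$-module. In particular, nilpotent groups are $H\Z$-local.
\item[(B2)] The series $\gamma^R_\alpha(E_RG)$ reaches the trivial group.
\item[(B3)] If $G$ is finitely generated, then $EG\to\hat G$ is onto with kernel $\gamma_\omega(EG)$.
\end{itemize}
By definition, $H\Q$-local groups are $HR$-local, and $HR$-local groups are $H\Z$-local. Kernels of homomorphisms between local groups are local, and so are intersections of local subgroups. Two homomorphisms from $E_RG$ to an $HR$-local group coincide if they agree on $G$.

The completion of $\Z\wr\Z$ is $\Z[[x]]\rtimes\langle b\rangle$, where $b$ acts as $1+x$. Let $\pi:\hat F\to\Z[[x]]\rtimes\langle b\rangle$ send $a$ to $1\in\Z[[x]]$ and $b$ to $b$.

\begin{Proposition}[{\cite[Proposition 4.1]{IM19}}]
For any integers $q_1,q_2,\dots$ there are $r,s\in\hat F$ such that $[r,a][s,b]=1$, $\pi(s)=1$, and $\pi(r)$ is a series $\sigma\in\Z[[x]]$ whose coefficient at $x^{2i}$ is $q_i$ for all $i\geq1$.
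\end{Proposition}

Let $\mathcal S$ be the set of these series $\sigma$. It is uncountable, and so is its reduction modulo any prime. For each $\sigma\in\mathcal S$ choose corresponding $r,s$ and lifts $\tilde r,\tilde s\in EF$. By (B3),
$$w_\sigma:=[\tilde r,a][\tilde s,b]\in\gamma_\omega(EF).$$

Given modules $M,P$ over a group and a module map $\beta:M\otimes M\to P$, let $P\times_\beta M$ be the set $P\times M$ with the product
$$(p,m)(p',m')=(p+p'+\beta(m\otimes m'),\ m+m').$$
The given group acts on it by automorphisms. The subgroup $P$ is central, and the commutator of $(p,m)$ and $(p',m')$ is $\beta(m\otimes m'-m'\otimes m)$.

\begin{Lemma}\label{eval}
Let $L=(P\times_\beta M)\rtimes\langle c\rangle$, where $c$ has infinite order and $M$ is an inverse limit of nilpotent $\langle c\rangle$-modules. Let $x\in\Z[[x]]$ act on $M$ as $c-1$. Suppose that $\kappa:EF\to L$ satisfies $\kappa(a)\in P\times\{m\}$ and $\kappa(b)\in(P\times_\beta M)c$. Then
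$$\kappa(w_\sigma)\in\beta(m\sigma\otimes m-m\otimes m\sigma)+P(c-1).$$
\end{Lemma}
\begin{proof}
The group $L/P$ is an inverse limit of nilpotent groups, hence local. There is a homomorphism $\Z[[x]]\rtimes\langle b\rangle\to L/P$ given by $h\mapsto mh$ and $b\mapsto\kappa(b)P$. Its composite with $EF\to\hat F$ and $\pi$ agrees with $\kappa$ modulo $P$ on $F$, hence everywhere. Thus $\kappa(\tilde r)\in P\times\{m\sigma\}$ and $\kappa(\tilde s)\in P$, and the formula follows.
\end{proof}

\section{$H\Z$-localization of $M\rtimes C$}

Put $x=t-1$ and $\hat M=\varprojlim M/Mx^k$, so that $\hat G=\hat M\rtimes C$. On finitely generated modules, completion is the exact functor $-\otimes_{\Z[C]}\Z[[x]]$. In particular, $\hat M/\hat Mx=M/Mx$ and $\hat M^C=M^C$.

\subsection{Modules of finite rank}

Let $M$ have finite rank. By Krull's intersection theorem, $K=\bigcap Mx^k=\gamma_\omega G$ is annihilated by a polynomial $g$ with $g(1)=1$. So $Kx=K$, and $G\to G/K$ is an $H\Z$-map by the five-term sequence. No essential polynomial divides $g$, so passing to $M/K$ changes neither the essential polynomials nor their multiplicities. We may therefore assume that $M\subseteq\hat M$.

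Let $e_0$ be the order of the torsion subgroup of $M$, and let $M_f$ be the kernel of $f^{m_f}$ on the torsion-free module $e_0M$. The sum $\bigoplus M_f$ is direct and has finite index $e$ in $M$. Hence
\begin{equation}\label{index}
e\hat M\subseteq\bigoplus\nolimits_f\hat M_f.
\end{equation}
Here $\hat M_{t-1}=M_{t-1}$. If $f(1)=\pm1$, then $f$ is a unit of $\Z[[x]]$ and $\hat M_f=0$. So if no polynomial is essential, then $\hat M$ is an extension of a finite nilpotent module by $M_{t-1}$. In that case $G$ is nilpotent, which proves Theorem A(1).

\begin{Lemma}\label{copies}
If $f$ is essential, then $\hat M_f\otimes\Q$ contains a direct sum of uncountably many copies of $\Q[t]/(f^{m_f})$.
\end{Lemma}
\begin{proof}
Put $h=f^{m_f}$. The module $M_f$ contains a copy of $\Z[C]/(h)$, so $\hat M_f$ contains $\Z[[x]]/(h)$. The rationalization of the latter is flat, hence free, over the local Artinian ring $\Q[t]/(h)$. It remains to see that it is uncountable.

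Take a prime $p$ dividing $f(1)$. The ring $\Z[[x]]/(h)$ is the inverse limit of the finite rings $\Z[x]/(h,x^k)$, so it has $\Z_p[[x]]/(h)$ as a direct factor. By Weierstrass preparation, this factor is a nonzero free $\Z_p$-module.
\end{proof}

Put $n=n(M)$ and $B={\rm Coker}(\Lambda^2M\to\Lambda^2\hat M)$.

\begin{Lemma}\label{B}
The group $B$ is divisible and $Bx^n=Bx^{n+1}$. If $n\geq1$, then $Bx^{n-1}\neq Bx^n$.
\end{Lemma}
\begin{proof}
For each prime $p$, the module $\hat M/p\hat M$ is the completion of the finite module $M/pM$, hence a quotient of it. So $B/pB=0$.

Since $B=e^2B$, it follows from \eqref{index} that $B$ is generated by the images of the modules $\hat M_f\otimes\hat M_g$. Here we need only consider $f,g$ that are essential or equal to $t-1$, and not both equal to $t-1$. The module $\hat M_f\otimes\hat M_g$ is annihilated by a nonzero integer multiple of the minimal polynomial of $t_1t_2$ in
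$$\Q[t_1,t_2]/(f(t_1)^{m_f},\ g(t_2)^{m_g}).$$
The multiplicity of the root $1$ in this polynomial is zero unless $g=\pm f^*$. If $g=\pm f^*$, it is $m_f+m_g-1$, the largest block size in the tensor product of Jordan blocks of sizes $m_f$ and $m_g$.

Thus $B$ is annihilated by $x^nh(x)$ for some $h\in\Z[x]$ with $h(0)\neq0$. By divisibility, $Bx^n=h(0)Bx^n\subseteq Bx^{n+1}$.

Suppose $n\geq1$, and choose $f$ with $m_f+m_{f^*}-1=n$. By Lemma \ref{copies}, the module $\Lambda^2\hat M\otimes\Q$ contains a direct sum of uncountably many copies of
$$\Q[t]/(f^{m_f})\otimes\Q[t]/((f^*)^{m_{f^*}}).$$
This is true also when $f^*=\pm f$. Since $\Lambda^2M\otimes\Q$ is finite-dimensional, one of these copies embeds in $B\otimes\Q$. So the minimal polynomial of $x$ on $B\otimes\Q$ is divisible by $x^n$, and $Bx^{n-1}\neq Bx^n$.
\end{proof}

The quotient $A=B/Bx^n$ is a divisible group and a nilpotent $C$-module. The next theorem extends the description of the localized Klein bottle group in \cite{IM18}. Compare also the formula for the factors of the tower in \cite[Theorem 3.1]{IoM}.

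\begin{Theorem}\label{EG}
The group $EG$ is an extension of $\hat G$ by $A$, and $\gamma_{\omega+i}(EG)=Ax^i$ for all $i\geq0$.
\end{Theorem}
\begin{proof}
Regard $A$ as a $\hat G$-module through $C$. Since $M\subseteq\hat M$, we have $H_2(\hat M,M;\Z)=B$. Since $A$ is divisible, $H^2(\hat M,M;A)={\rm Hom}(B,A)$. By the Wang sequence, $H^2(\hat G,G;A)$ maps onto ${\rm Hom}(B,A)^C$. Choose a preimage of the projection $B\to A$. It determines an extension
$$1\to A\to\tilde G\to\hat G\to1$$
and a lift $G\to\tilde G$.

Write $\tilde G=N\rtimes C$, where $N$ is the preimage of $\hat M$. The subgroup $A$ is central in $N$, and the commutator pairing of $N$ is the natural surjection $\Lambda^2\hat M\to A$. In particular, $H_1(N)=\hat M$, and $G\to\tilde G$ is bijective on $H_1$. The group $\tilde G$ is obtained from $\hat G$ by finitely many central extensions, so it is local.

It remains to prove surjectivity on $H_2$. The Wang sequence gives
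$$0\to H_2(N)_C\to H_2(\tilde G)\to\hat M^C\to0,$$
and there is a similar sequence for $G$. As $M^C=\hat M^C$, it suffices to show that $H_2(M)\to H_2(N)_C$ is onto. Consider Ganea's exact sequence of $C$-modules \cite{G}
$$\hat M\otimes A\xrightarrow{\ \theta\ }H_2(N)\to\Lambda^2\hat M\to A\to0.$$
The map $\theta$ sends $v\otimes\alpha$ to the class of the torus defined by $\alpha$ and a lift of $v$.

Let $J$ be the kernel of $\Lambda^2\hat M\to A$. Its quotient by the image of $\Lambda^2M$ is $Bx^n$, on which $x$ is surjective. So $J$ is the sum of $Jx$ and the image of $H_2(M)$. We are reduced to proving ${\rm Im}\,\theta\subseteq H_2(N)x$. By \eqref{index} and the divisibility of $A$, it is enough to treat each $\hat M_f\otimes A$.

Let $f$ be essential. Then $\hat M_f\otimes A$ is divisible and is annihilated by a polynomial in $x$ with nonzero constant term. Hence $x$ is surjective on it.

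Let $f=t-1$. The element $x$ is surjective on $\hat M/M$. It is therefore surjective on $M_{t-1}\otimes(\hat M/M)$, because $M_{t-1}$ has a finite filtration with trivial factors. So the image of this module in the nilpotent module $A$ is zero. This means that a lift $\tilde v$ of any $v\in M_{t-1}$ is central in $N$. Sending $g\in N$ to the class of the torus defined by $\tilde v$ and $g$ is then a homomorphism $N\to H_2(N)$. It vanishes on $A\subseteq[N,N]$, so $\theta(v\otimes A)=0$.

We conclude that $\tilde G=EG$. By (B3), $\gamma_\omega(EG)=A$. As $N$ centralizes $A$, we get $\gamma_{\omega+i}(EG)=Ax^i$.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
By Lemma \ref{copies}, $\hat M$ is uncountable. So it is not equal to any $M/Mx^k$, and $\hat G$ is not nilpotent. The length is therefore at least $\omega$. Theorem \ref{EG} and Lemma \ref{B} show that it equals $\omega+n$.
\end{proof}

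\subsection{Modules of infinite rank}

If $M/pM$ is infinite, then $M$ maps onto $\F_p[C]$. So Theorem A(3) is a special case of the following statement.

\begin{Proposition}
If a group $G$ maps onto $\Z/p\wr C$, then $H\Z\len(G)\geq\omega+\omega$.
\end{Proposition}
\begin{proof}
Put $V_0=\F_p[C]$, $V=\F_p[[x]]$ and $T=(V\otimes V)/(V_0\otimes V_0)$. The module $T$ is an extension of $V\otimes(V/V_0)$ by $(V/V_0)\otimes V_0$. Both are torsion-free over $\F_p[C]$. Indeed, a torsion-free module is a directed union of free modules, and the tensor product of a free module with any module is free. Hence $x$ is injective on $T$, and so also on $P=\varprojlim T/Tx^k$.

Let $\beta:V\otimes V\to P$ be the natural map. The group $L=(P\times_\beta V)\rtimes C$ is local by (B1). Since $\beta$ kills $V_0\otimes V_0$, it contains $V_0\rtimes C=\Z/p\wr C$. We obtain homomorphisms $EF\to EG\to L$ whose composite $\kappa$ sends $a$ to $(0,1)$ and $b$ to $t$.

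Choose $\sigma\in\mathcal S$ whose reduction $\bar\sigma$ is not in the countable field $\F_p(t)$. Choose $\F_p(t)$-linear maps $\psi,\psi':\F_p((x))\to\F_p(t)$ with $\psi(1)=0$, $\psi(\bar\sigma)=1$ and $\psi'(1)=1$. The formula
$$v\otimes v'\mapsto\psi(v)(t)\cdot\psi'(v')(t^{-1})$$
defines a map $T/Tx\to\F_p(t)$ that sends $\bar\sigma\otimes1-1\otimes\bar\sigma$ to $1$. By Lemma \ref{eval}, $\kappa(w_\sigma)$ is a nonzero element of $P$. So $\kappa(w_\sigma)x^k\neq0$ for all $k$. This element lies in the image of $\gamma_{\omega+k}(EG)$.
\end{proof}

\section{Hypercentral modules}

In this section modules are over rational group algebras, and $W^*={\rm Hom}_\Q(W,\Q)$. A module is \emph{hypercentral} if it is the union of a continuous well-ordered ascending chain of submodules, starting at $0$, with trivial action on the factors. Equivalently, it has a well-ordered basis $(e_i)$ such that $e_ig-e_i$ always lies in the span of the $e_j$ with $j<i$.

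Hypercentral modules are closed under submodules, quotients, sums, extensions, unions of chains and tensor products. A nonzero one has a nonzero invariant vector, and each $g-1$ acts on it locally nilpotently.

A $\Q G$-module $W$ is \emph{divisible} if $Ws=W$ for all $0\neq s\in\Q G$. Divisibility passes to quotients, direct sums, extensions and unions of chains.

\begin{Lemma}\label{ext}
If $\Gamma$ is $H\Q$-local and $W$ is a hypercentral $\Q\Gamma$-module, then every extension $\Gamma'$ of $\Gamma$ by $W^*$ is $H\Q$-local.
\end{Lemma}
\begin{proof}
Let $(W_\alpha)$ be the chain, and $W_\alpha^\perp\subseteq W^*$ the annihilators. The groups $\Gamma'/W_\alpha^\perp$ form a tower from $\Gamma$ to $\Gamma'$. Its successor steps are central extensions by vector spaces, and its limit steps are inverse limits. Apply (B1).
\end{proof}

The proof of the next proposition uses polynomial functions, in the spirit of Kaloujnine's description of iterated wreath products.

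\begin{Proposition}\label{tower}
Suppose that $G$ has a nonzero divisible hypercentral module $Y$. Then so does $H=W\rtimes G$, for every hypercentral $\Q G$-module $W$.
\end{Proposition}
\begin{proof}
Let $G$ act on functions $G\to\Q$ by $(\varphi g)(h)=\varphi(gh)$, and let $\mathcal O$ be the sum of all hypercentral submodules. It is a hypercentral subalgebra. For a hypercentral module $U$ and $\ell\in U^*$, sending $v$ to the function $h\mapsto\ell(vh)$ is a module map $U\to\mathcal O$.

Apply this to $U=\mathcal O\otimes Y$ and $\ell(\varphi\otimes y)=\varphi(1)\lambda(y)$, where $\lambda\in Y^*$ takes the value $1$ on an invariant vector $y_0$. The resulting map sends $\varphi\otimes y_0$ to $\varphi$, so it is onto. The module $\mathcal O\otimes Y$ has an ascending chain whose factors are direct sums of copies of $Y$. Hence $\mathcal O$ is divisible.

Let $(e_i)$ be a basis of $W$ as above, with coordinate functions $c_i$. Write elements of $H$ as pairs $(h,w)$, standing for the product of $h\in G$ and $w\in W$. Regard $X=\mathcal O\otimes\Q[c_i]$ as a space of functions on $H$. For $g\in G$, $v\in W$ and $\Phi\in X$ we have
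$$(\Phi g)(h,w)=\Phi(gh,w),\qquad(\Phi v)(h,w)=\Phi(h,w+vh).$$
The functions $h\mapsto c_i(vh)$ lie in $\mathcal O$, so $X$ is an $H$-module. Filter $X$ by degree in the $c_i$. The factors are direct sums of copies of $\mathcal O$ with trivial action of $W$. So $X$ is hypercentral.

We show that $X$ is divisible. Order finitely supported exponent vectors first by total degree. Within a degree, put $\nu>\nu'$ if $\nu$ has the larger entry at the least index where they differ. This order is compatible with addition, and it is a well-order on vectors supported in a fixed finite set. For $h\in G$, the element $e^\nu h$ of the symmetric algebra of $W$ is $e^\nu$ plus a combination of larger monomials.

The map $v\mapsto\exp v$ embeds the group algebra $\Q[W]$ in the completed symmetric algebra, since distinct exponentials are linearly independent. Denote this embedding by $u\mapsto\tilde u$. By Taylor's formula, $u$ acts on $\Phi(h,-)$ as the differential operator obtained from $\tilde uh$ by replacing $e_i$ with $\partial/\partial c_i$.

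Take $0\neq s=\sum_g gu_g\in\Q H$, with $u_g\in\Q[W]$. Let $e^\mu$ be the least monomial occurring in any $\tilde u_g$, and let $k_g$ be its coefficient there. Then $s_0=\sum k_gg\neq0$. For $\varphi\in\mathcal O$ and an exponent vector $\alpha$,
$$(\varphi\otimes c^{\alpha+\mu})s=\frac{(\alpha+\mu)!}{\alpha!}\,\varphi s_0\otimes c^\alpha+\sum_{\nu>\mu}\varphi_\nu\otimes c^{\alpha+\mu-\nu},\qquad\varphi_\nu\in\mathcal O,$$
where the sum is over those $\nu$ for which $\alpha+\mu-\nu$ has nonnegative entries. These vectors are smaller than $\alpha$ and are supported in the support of $\alpha+\mu$.

Fix a finite set of indices containing the support of $\mu$. Since $\mathcal Os_0=\mathcal O$, induction over the $\alpha$ supported in this set gives $\mathcal O\otimes c^\alpha\subseteq Xs$. Thus $Xs=X$.
\end{proof}

If a countable group has a nonzero divisible hypercentral module, then it has a countable one: close a nonzero vector under the action and under chosen divisions. So we can define countable groups $G_n$ and countable nonzero divisible hypercentral $\Q G_n$-modules $W_n$ by
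$$G_0=1,\qquad W_0=\Q,\qquad G_{n+1}=W_n\rtimes G_n.$$
Each $G_n$ has a finite normal series with torsion-free abelian factors. Hence $\Q G_n$ is an Ore domain \cite[Proposition 2.5]{COT}.

\begin{Lemma}\label{ore}
Let $G=G_n$, $W=W_n$ and $M=W^*$, and let $D$ be the division ring of fractions of $\Q G$.
\begin{enumerate}
\item The module $M$ is torsion-free.
\item For a non-torsion element $v$ of a $\Q G$-module $U$, there is a module map $U\to W$ that does not vanish on $v$.
\item Let $m,m'\in M$ be linearly independent in $M\otimes_{\Q G}D$, and let $0\neq w_0\in W$ be invariant. Then there is a module map $\beta_1:M\otimes M\to M$ such that $\beta_1(m'\otimes m-m\otimes m')$ does not vanish on $w_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) This is dual to the divisibility of $W$.

(2) There is a map $U\to U\otimes_{\Q G}D\to D$ sending $v$ to $1$. As $D$ is countable, the Ore condition gives $D=\bigcup d_i\Q G$, with $d_0=1$ and $d_i=d_{i+1}s_i$ for some nonzero $s_i\in\Q G$. Choose $v_i\in W$ with $v_0\neq0$ and $v_i=v_{i+1}s_i$, and send $d_i$ to $v_i$.

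(3) Such a map is the same thing as an invariant functional on $M\otimes M\otimes W$ that does not vanish on $(m'\otimes m-m\otimes m')\otimes w_0$. Choose module maps $\psi,\psi':M\to D$ with $\psi(m')=1$, $\psi(m)=0$ and $\psi'(m)=1$. Then $\psi\otimes\psi'\otimes{\rm id}$ sends this element to $1\otimes1\otimes w_0\in D\otimes D\otimes W$.

Put $U=D\otimes W$, and let $d\mapsto\bar d$ be the anti-automorphism of $D$ extending $g\mapsto g^{-1}$. The linear map $D\otimes U\to U\otimes_{\Q G}D$ given by $d\otimes u\mapsto u\otimes\bar d$ is invariant. It does not vanish on $1\otimes1\otimes w_0$, because $1\otimes w_0\in U$ is not torsion. Compose it with a suitable functional.
\end{proof}

\section{Main construction}

Put $N_0=EF$ and $N_{n+1}=\gamma_\omega(N_n)$. These subgroups are normal in $EF$. They are $H\Z$-local by induction, since $N_{n+1}$ is the intersection of the kernels of the maps from $N_n$ to its nilpotent quotients.

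\begin{Lemma}\label{depth}
$N_{n+1}\subseteq\gamma_{\omega^n}(EF)$.
\end{Lemma}
\begin{proof}
Write $\gamma_\alpha$ for $\gamma_\alpha(EF)$. We claim that $[\gamma_\alpha,N_n]\subseteq\gamma_{\alpha+\omega^n}$ for all $\alpha\geq1$. This is clear for $n=0$. Assume it for $n$. The three subgroups lemma gives
$$[\gamma_\alpha,\gamma_{k+1}N_n]\subseteq[[\gamma_\alpha,\gamma_kN_n],N_n]\cdot[[\gamma_\alpha,N_n],\gamma_kN_n].$$
By induction on $k$, we get $[\gamma_\alpha,\gamma_kN_n]\subseteq\gamma_{\alpha+\omega^nk}$ for all $\alpha$. Intersecting over $k$ proves the claim for $n+1$. Finally, $N_{n+1}\subseteq[\gamma_1,N_n]\subseteq\gamma_{\omega^n}$.
\end{proof}

\begin{Proposition}\label{main}
For every $n\geq0$ there are an $H\Q$-local group $\Gamma$, homomorphisms
$$EF\xrightarrow{\ \kappa\ }\Gamma\xrightarrow{\ \rho\ }G_{n+1},$$
and an element $z\in N_n$ such that $\rho\kappa(a)=1$, $\rho\kappa(z)\neq1$, and $\kappa(z)$ lies in an abelian normal subgroup of $\Gamma$.
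\end{Proposition}
\begin{proof}
For $n=0$, take $\Gamma=G_1=\Q$ and $z=b$, and let $\kappa$ send $a$ to $0$ and $b$ to $1$.

Suppose the data are given for $n$. Put $G=G_{n+1}$, $W=W_{n+1}$ and $M=W^*$, and let $D$ be as in Lemma \ref{ore}. The group $\Gamma$ acts on $W$ and $M$ through $\rho$. Put $c=\kappa(z)$ and $x=\rho(c)-1$. The element $c$ has infinite order, because $G$ is torsion-free.

Let $W[k]$ be the kernel of $x^k$ on $W$. Then $W=\bigcup W[k]$ and $M=\varprojlim W[k]^*$, so $\Q[[x]]$ acts on $M$. This action is torsion-free by Lemma \ref{ore}(1), since a nonzero series is a power of $x$ times a unit.

\emph{The group $\Gamma'$.} Choose $0\neq m_0\in M$ and put $m=m_0x^2\neq0$. The elements $m\sigma$, $\sigma\in\mathcal S$, are pairwise distinct, while $mD$ is countable. So we can fix $\sigma\in\mathcal S$ such that $m$ and $m\sigma$ are linearly independent over $D$.

Take $\beta_1$ and $w_0$ as in Lemma \ref{ore}(3), with $m'=m\sigma$. Let $\beta_0:M\otimes M\to(W\otimes W)^*$ be the natural injection. Put
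$$P=(W\otimes W)^*\oplus M,\qquad\beta=(\beta_0,\beta_1),\qquad\Gamma'=(P\times_\beta M)\rtimes\Gamma.$$
Both $M$ and $P$ are duals of hypercentral modules. Applying Lemma \ref{ext} twice shows that $\Gamma'$ is $H\Q$-local. Define $\kappa':EF\to\Gamma'$ by
$$\kappa'(a)=(0,m_0)\kappa(a),\qquad\kappa'(b)=\kappa(b).$$
Its composite with $\Gamma'\to\Gamma$ is $\kappa$.

\emph{The element $z'$.} Put $u=[[a,z],z]\in N_n$. Since $c$ lies in an abelian normal subgroup, $\kappa(u)=1$. Computing in the group $M\rtimes G$, where $a$ maps to $m_0$, we find $\kappa'(u)\in P\times\{m\}$.

As $N_n$ is local, there is a homomorphism $\iota:EF\to N_n$ with $\iota(a)=u$ and $\iota(b)=z$. Put
$$z'=\iota(w_\sigma)\in\gamma_\omega(N_n)=N_{n+1}.$$
The map $\kappa\iota$ sends $a$ to $1$ and $b$ to $c$. The groups $\langle c\rangle$ and $\Gamma$ are $H\Z$-local, so the image of $\kappa\iota$ is $\langle c\rangle$. Hence $\kappa'\iota$ takes values in $L=(P\times_\beta M)\rtimes\langle c\rangle$. By Lemma \ref{eval},
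$$\kappa'(z')=(p_0,p_1)\in\beta(m\sigma\otimes m-m\otimes m\sigma)+Px.$$
Elements of $Mx$ vanish on the invariant vector $w_0$. So $p_1\neq0$ by the choice of $\beta_1$.

On the other hand, $p_0=0$. Indeed, the quotient of $L$ by the second summand of $P$ embeds in the product of the nilpotent groups
$$\bigl((W[k]\otimes W[k])^*\times_{\beta_0}W[k]^*\bigr)\rtimes\langle c\rangle,$$
so $w_\sigma\in\gamma_\omega(EF)$ has trivial image in it.

\emph{The map $\rho'$.} We claim that $(0,p_1)$ is not torsion in $P/\beta(M\otimes M)$. Suppose that $(0,p_1)s=\beta(\eta)$ with $s\in\Q G$. Then $\beta_0(\eta)=0$, so $\eta=0$ and $p_1s=0$. Since $M$ is torsion-free, $s=0$.

By Lemma \ref{ore}(2), there is a module map $\chi:P\to W$ that kills $\beta(M\otimes M)$ but not $\kappa'(z')$. The formula
$$\rho'\bigl((p,v)g\bigr)=\chi(p)\rho(g)$$
defines a homomorphism $\rho':\Gamma'\to W\rtimes G=G_{n+2}$. We have $\rho'\kappa'(a)=1$ and $\rho'\kappa'(z')\neq1$. Finally, $\kappa'(z')$ lies in the abelian normal subgroup $P$.
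\end{proof}

\begin{proof}[Proof of the lower bound in Theorem B]
Let $H_2(G,\Q)=0$ and $\dim H_1(G,\Q)\geq2$. Choose a free group $F'$ and a map $F'\to G$ that is bijective on $H_1(-,\Q)$. It is an $H\Q$-map. Embed $F$ in $F'$ as a free factor. Then every homomorphism from $F$ to an $H\Q$-local group extends to $F'$, hence to $G$, and hence to $E_RG$.

So the map $\kappa$ of Proposition \ref{main} factors through $EF\to E_RG$, and every $N_n$ has nontrivial image in $E_RG$. By Lemma \ref{depth},
$$1\neq\gamma_{\omega^n}(E_RG)\subseteq\gamma^R_{\omega^n}(E_RG)$$
for all $n$. The length is therefore at least $\omega^\omega$.
\end{proof}

\section{An upper bound}

We use the boundedness theorem of descriptive set theory \cite[Chapter 25]{J}: if an analytic set of linear orders on subsets of $\mathbb N$ consists of well-orders, then their order types have a countable bound.

\begin{Theorem}
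If $G$ is countable or free, then $\gamma^R_{\omega_1}(E_RG)=1$.
\end{Theorem}
\begin{proof}
Put $E=E_RG$ and let $z\in\gamma^R_{\omega_1}E$. Assume first that $G$ is countable.

Every countable subset of $E$ lies in a countable subgroup $H$, containing the image of $G$, such that $G\to H$ is an $HR$-map. Indeed, homology commutes with directed unions. So any countable subgroup $H'$ containing the image of $G$ lies in a countable subgroup $H''$ with two properties:
\begin{itemize}
\item the kernel of $H_1(H',R)\to H_1(E,R)$ dies in $H''$;
\item the image of $H_2(H',R)$ in $H_2(H'',R)$ comes from $G$.
\end{itemize}
Repeat this $\omega$ times and take the union. Fix such a subgroup $H_0$ containing $z$.

If $\alpha$ is countable, then every element of $\gamma_\alpha^RE$ lies in $\gamma_\alpha^RH$ for some countable subgroup $H$. This follows by induction on $\alpha$: a successor step involves finitely many elements, and a limit step involves a countable union.

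Let $\mathcal A$ be the set of linear orders $I$ on subsets of $\mathbb N$ for which there exist a countable group $H$, a homomorphism $j:H_0\to H$, and normal subgroups $S_i\subseteq H$, $i\in I$, such that:
\begin{enumerate}
\item the composite $G\to H_0\to H$ is an $HR$-map;
\item $j(z)\in S_i$ for all $i$;
\item for $i<i'$ we have $S_{i'}\subseteq S_i$, and $S_{i'}$ has trivial image in $(S_i/[S_i,H])\otimes R$.
\end{enumerate}
When $H$ is coded by its multiplication table, these conditions are Borel. For (1), use the bar complex. So $\mathcal A$ is analytic.

By the preceding paragraphs, $\mathcal A$ contains well-orders of every countable type. By boundedness, it contains an order with an infinite descending sequence $i_1>i_2>\cdots$. For the corresponding data, $S=\bigcup S_{i_k}$ satisfies $(S/[S,H])\otimes R=0$. Hence $j(z)\in S\subseteq\gamma^R_\alpha H$ for every ordinal $\alpha$.

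By (1), the map $G\to E$ extends to $H\to E$, and by (B2) this extension kills $j(z)$. The composite $H_0\to H\to E$ is the inclusion, because the two maps agree on $G$ and $G\to H_0$ is an $HR$-map. Thus $z=1$.

Now let $G=F(X)$ be free of any rank. Repeat the construction of $H_0$, at each step also adjoining the countably many elements of $X$ that occur in the image of $H_1(H',R)$. We obtain a countable $Y\subseteq X$ and a subgroup $H_0\ni z$ of $E$ such that $F(Y)\to H_0$ is an $HR$-map. So $z$ lies in the retract $E_RF(Y)$ of $E$. Applying the retraction gives $z\in\gamma^R_{\omega_1}(E_RF(Y))=1$.
\end{proof}

This completes the proof of Theorem B.

\section{Concluding remarks}

Theorem B leaves the interval from $\omega^\omega$ to $\omega_1$ open. Each element constructed in Section 5 comes from finitely many substitutions, and the construction gives no element of $\bigcap_nN_n$. We expect that $\gamma_{\omega^\omega}(EF)=1$, so that the lower bound is the exact value, but we have no proof.

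Section 5 also does not apply to coefficients $\Z/p$, since it relies on countable torsion-free groups built from rational vector spaces.

\end{document}
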